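\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\mft}{\mathfrak t}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On the toric boundary of the $\SL(2,\C)$ character varieties\\ of punctured surfaces: a short proof}
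\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani and Frohman showed that an ideal triangulation of a punctured surface determines normal absolute and relative compactifications of its $\SL(2,\C)$-character variety, that their boundaries are toric, and that the relative boundary complex is a sphere. We give a short, self-contained proof of these three theorems. It treats every triangulation directly and uses neither skein algebras nor mutations. The proof also identifies the sphere, face by face, with the boundary of an explicit convex polytope.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma_{g,n}$ be a closed connected oriented surface of genus $g$ with $n$ points removed. We assume throughout that $n>0$ and $2g+n\geq 3$, and we write $G=\SL(2,\C)$. The character variety of $\Sigma_{g,n}$ is the affine variety
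$$
\cR_{g,n}=\Hom\big(\pi_1(\Sigma_{g,n}),G\big)/\!/G .
$$
Let $\tau_i\in\C[\cR_{g,n}]$ be the trace along a small loop about the $i$-th puncture. The fibers $\cR_{g,n,\mft}$ of
$$
\Pi_{g,n}=(\tau_1,\ldots,\tau_n)\colon \cR_{g,n}\longrightarrow\C^n
$$
are the \textbf{relative} character varieties.

\subsection{Boundary complexes and the main results}

One prediction of the geometric P=W conjecture \cite{KNPS,MMS} is that the divisors at infinity of a relative character variety fit together in the pattern of a sphere. Komyo \cite{K} and Simpson \cite{Si} obtained results of this kind in genus zero, and Su \cite{Su} proved a homotopy version for very generic $\mathrm{GL}(N,\C)$-character varieties. Farajzadeh-Tehrani and Frohman \cite{FF} treated $\SL(2,\C)$ for all $(g,n)$ and all $\mft$. Our purpose is to reprove their main result, \cite[Theorems~1.5--1.7]{FF}. The independent second half of \cite{FF}, on Komyo's compactifications and real loci, is not considered here.

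\begin{definition}
An \textbf{ideal triangulation} $\Delta$ presents the closed surface as finitely many triangles whose sides are glued in pairs, with the punctures as its vertex set. Two sides of one triangle may be glued to each other.
\end{definition}

\begin{definition}
A divisor is \textbf{toric} if its components are toric varieties and every nonempty intersection of components is a closed toric stratum in each of them. Gluing the moment polytopes of the components accordingly gives its \textbf{moment polytope complex}.
\end{definition}

\begin{theorem}[Absolute version]\label{abs}
Every ideal triangulation $\Delta$ determines a normal projective compactification $\overline\cR_{g,n}$ of $\cR_{g,n}$ whose boundary divisor $\cD_{g,n}$ is an irreducible toric variety.
\end{theorem}

\begin{theorem}[Relative version]\label{relthm}
The triangulation also determines a normal variety $\overline\cR^{\rel}_{g,n}$, containing $\cR_{g,n}$ as a dense open set, to which $\Pi_{g,n}$ extends as a flat projective morphism to $\C^n$. The fiber over any $\mft\in\C^n$ is the closure of $\cR_{g,n,\mft}$ in $\overline\cR_{g,n}$. Its boundary is a toric divisor $\cD^{\rel}_{g,n}$, which is a union of strata of $\cD_{g,n}$ and does not depend on $\mft$.
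\end{theorem}

\begin{theorem}\label{sphere}
If $(g,n)\neq(0,3)$, the moment polytope complex $P^{\rel}$ of $\cD^{\rel}_{g,n}$ is homeomorphic to $S^{6g+2n-7}$. More precisely, it is isomorphic to the boundary complex of a convex polytope. If $(g,n)=(0,3)$, it is empty.
\end{theorem}

In Section~\ref{compare} we check that these compactifications are the ones constructed in \cite{FF}.

\medskip
\noindent\textbf{Idea of the proof.}
We describe a representation by one matrix for each edge of $\Delta$ and filter functions by their degree in the matrix entries. At infinity each matrix becomes singular, so it factors into two vectors, one on each side of its edge. A triangle then carries three vectors. Their invariants are freely generated by three determinants, one for each corner, and so the boundary is toric. The leading term of $\tau_i$ is, up to sign, the product of the determinants at the $i$-th puncture. Each corner belongs to exactly one puncture, so these monomials have no variable in common. Theorems~\ref{relthm} and~\ref{sphere} then follow from the same operation, applied to integer and to real vectors respectively: at each puncture, subtract the smallest corner exponent.

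\subsection{Relation to earlier work}

The proof in \cite{FF} rests on the identification of $\C[\cR_{g,n}]$ with a skein algebra and its multi-curve basis \cite{Bu,PS,CM}, the product formula of Abdiel and Frohman \cite{AF}, a sign correction by a spin structure \cite{Ba}, and Mondal's theory of sub-degrees \cite{Mo}. The sphere is found for special triangulations and then carried to all others through sequences of mutations. None of these results is used below. Besides elementary commutative algebra, we need only complete reducibility for products of copies of $G$ and the basic facts on toric varieties recalled in Section~\ref{corners}.

The ingredients of our argument have precedents. The description of $\cR_{g,n}$ by a trivalent graph and its toric degeneration, Proposition~\ref{gr}, are in substance due to Manon \cite{Ma}, whose work is the closest to our method. The passage to singular matrices is the simplest case of Popov's contraction \cite{Po}. Lemma~\ref{trace} is a matrix form of the relation between curves and leading terms in \cite{AF,Ma}. Whang \cite{W} studied the fibers through the leading terms of the $\tau_i$, for the word length filtration. Allowing negative weights on peripheral curves, as in Lemma~\ref{split}, is a device from the lamination spaces of Fock and Goncharov \cite{FG}. Our contribution is to combine these ideas into a direct proof of all three theorems.

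Among later developments, closed surfaces are treated in \cite{AFF}, and Kim \cite{Ki} obtains analogues for $\SL(3,\C)$, including a sphere theorem, by skein methods. Arg\"uz and Bousseau \cite{AB} start from the description of the boundary in \cite{FF} and prove that the compactified fibers are log canonical and log Calabi--Yau. We do not address those two properties.

\section{Compactifications obtained from the dual graph}

Sections~\ref{rees} and~\ref{corners} contain one algebraic and one combinatorial lemma. The three theorems are proved in Sections~\ref{absolute}--\ref{spheresec}.

\subsection{Basic facts about Rees algebras}\label{rees}

A \textbf{filtration} of a commutative $\C$-algebra $A$ is a chain of subspaces $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with union $A$, such that $1\in F_0$ and $F_dF_{d'}\subset F_{d+d'}$. Its graded algebra and its \textbf{Rees algebra} are
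$$
\gr A=\bigoplus_{d\geq0}F_d/F_{d-1},\qquad R=\bigoplus_{d\geq 0}F_d\,s^d\subset A[s].
$$
The element $s\in R$ is not a zero divisor, $R/sR=\gr A$, and $R[s^{-1}]=A[s^{\pm1}]$. The \textbf{leading term} of $f\in F_d\setminus F_{d-1}$ is its class in $F_d/F_{d-1}$. The next lemma is standard; compare \cite{Mo}.

\begin{lemma}\label{reeslemma}
Suppose that $\gr A$ is reduced and finitely generated over $\C$, and let $X=\Proj R$.
\begin{enumerate}
\item[(1)] $X$ is reduced and projective over $\Spec F_0$. It contains $\Spec A$ as a dense open set, whose complement is the divisor $\Proj(\gr A)$.
\item[(2)] $R$ is integrally closed in $A[s^{\pm1}]$. If $A$ is a normal domain, then $X$ is a normal variety.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the degree, $R$ is generated by $s$ and homogeneous lifts of homogeneous generators of $R/sR$. Hence $X$ is projective over $\Spec F_0$. The loci $s\neq0$ and $s=0$ are $\Spec A$ and $\Proj(\gr A)$. As $s$ is not a zero divisor, the first is dense and the second has pure codimension one. A nonzero nilpotent of $R$, divided by the largest possible power of $s$, would give a nonzero nilpotent of $R/sR$. This proves (1).

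Let $y\in R[s^{-1}]$ be integral over $R$, and write $y=f/s^k$ with $f\in R$ and $k\geq0$ minimal. Suppose $k>0$. Clearing denominators in a monic equation of degree $N$ for $y$ gives $f^N\in sR$. Since $R/sR$ is reduced, $f\in sR$, which contradicts minimality. Thus $y\in R$. If $A$ is a normal domain, so is $A[s^{\pm1}]$, and therefore so is $R$. Hence $X$ is a normal variety.
\end{proof}

\subsection{Corner coordinates}\label{corners}

Let $T$, $H$, and $\Theta$ be the sets of triangles, sides, and corners of $\Delta$, all taken \emph{before gluing}. Thus every triangle has three distinct sides and three distinct corners, even if it is folded. Let $\sigma(h)\in T$ be the triangle containing the side $h$. Let $E$ be the set of edges, and name the two sides glued along $e\in E$ as $e^-$ and $e^+$. Euler's formula gives $\#E=6g+3n-6$. Sorting the corners by puncture gives a partition into nonempty sets
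$$
\Theta=\Theta_1\sqcup\cdots\sqcup\Theta_n .
$$

For $u\in\R^\Theta$, put $|u|=\sum_\theta u_\theta$, and let $u(h)$ be the sum of the coordinates of $u$ at the two ends of the side $h$. Define
$$
W=\{u\in\R^\Theta: u(e^-)=u(e^+)\text{ for all }e\in E\},
$$
$$
C=W\cap\R_{\geq0}^\Theta,\qquad \Lambda=W\cap\Z_{\geq0}^\Theta,\qquad P=\{u\in C:|u|=1\}.
$$
In each triangle the map $u\mapsto(u(h))_h$ has the form $(a,b,c)\mapsto(b+c,c+a,a+b)$, which is invertible. Therefore $u\mapsto(u(e^+))_e$ is an isomorphism $W\cong\R^E$.

Let $\C[\Lambda]\subset\C[z_\theta:\theta\in\Theta]$ be the span of the monomials $z^u$ with $u\in\Lambda$, graded by $|u|$. Since $\Lambda$ is the set of lattice points of a rational polyhedral cone, the following standard facts apply \cite{CLS}. The algebra $\C[\Lambda]$ is a finitely generated normal domain, and $\Proj\C[\Lambda]$ is the projective toric variety of the rational polytope $P$. For each face $\phi$ of $C$, the monomials $z^u$ with $u\notin\phi$ span a prime ideal $I_\phi$. This ideal defines the closed toric stratum with polytope $\phi\cap P$, and strata intersect as the corresponding faces do.

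The \textbf{peripheral vector} $p_i$ is the indicator function of $\Theta_i$. It lies in $\Lambda$, because $p_i(e^-)$ and $p_i(e^+)$ both count the ends of $e$ at the $i$-th puncture. Put
$$
C^{\rel}=\Big\{u\in W:\min_{\theta\in\Theta_i}u_\theta=0\text{ for all }i\Big\},\qquad
\Lambda^{\rel}=\Lambda\cap C^{\rel},\qquad P^{\rel}=P\cap C^{\rel}.
$$
Thus $C^{\rel}$ is the union of the faces
\begin{equation}\label{faces}
C_\vartheta=\{u\in C:u_{\theta_1}=\cdots=u_{\theta_n}=0\},\qquad \vartheta=(\theta_1,\ldots,\theta_n)\in\Theta_1\times\cdots\times\Theta_n .
\end{equation}
Any face of $C$ is defined by the vanishing of a set of coordinates, and it omits $p_i$ exactly when that set meets $\Theta_i$. So $C^{\rel}$ is also the union of the faces containing no peripheral vector.

\begin{lemma}\label{split}
The map
$$
C^{\rel}\times\R^n\longrightarrow W,\qquad (r,m)\longmapsto r+\sum_i m_ip_i,
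$$
is a homeomorphism. It restricts to a bijection $\Lambda^{\rel}\times\Z_{\geq0}^n\to\Lambda$.
\end{lemma}

\begin{proof}
Since the $\Theta_i$ partition $\Theta$, the inverse of both maps is given by
\begin{equation}\label{inverse}
m_i(w)=\min_{\theta\in\Theta_i}w_\theta,\qquad r(w)=w-\sum_i m_i(w)\,p_i .
\end{equation}
These formulas are continuous in $w$.
\end{proof}

\subsection{Filtration by matrix degree (Proof of Theorem~\ref{abs})}\label{absolute}

From now on $A=\C[\cR_{g,n}]$. The surface $\Sigma_{g,n}$ deformation retracts onto the dual graph of $\Delta$, which has vertex set $T$ and edge set $E$. Given $(M_e)\in G^E$, assign $M_e$ to the crossing of $e$ from $e^-$ to $e^+$, and $M_e^{-1}$ to the opposite crossing. The holonomy of a path is the product of these matrices, taken from right to left. The group $K=G^T$ acts on $G^E$ by
$$
M_e\longmapsto k_{\sigma(e^+)}\,M_e\,k_{\sigma(e^-)}^{-1}.
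$$

Fix a root and a spanning tree of the dual graph. Holonomy at the root is a morphism $G^E\to\Hom(\pi_1(\Sigma_{g,n}),G)$ which turns the action of $K$ into conjugation. It restricts to an isomorphism on the subvariety where $M_e=1$ along the tree. Every $K$-orbit meets this subvariety: take $k_\sigma$ to be the inverse of the holonomy along the tree from the root to $\sigma$. Consequently
$$
A=B^K,\qquad\text{where } B=\C[G^E].
$$
As $G^E$ is smooth and irreducible, $B$ is a normal domain, and hence so is its ring of invariants $A$.

Let $B_d\subset B$ consist of the restrictions of polynomials of total degree at most $d$ in the matrix entries. It is a finite-dimensional representation of $K$. We filter $A$ by
$$
F_d=B_d^K .
$$
On $G$, the inverse of a matrix equals its adjugate, which is linear in the entries. So the filtration does not depend on which side of $e$ is called $e^+$.

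Write $\br{x}{y}=x_1y_2-x_2y_1$ for $x,y\in\C^2$. We recall a classical fact, with its proof.

\begin{lemma}\label{three}
The $G$-invariant polynomials in three vectors $x,y,w\in\C^2$ form a polynomial ring on $a=\br{w}{y}$, $b=\br{x}{w}$, and $c=\br{x}{y}$.
\end{lemma}

\begin{proof}
Any value $(a,b,c)$ with $c\neq0$ is attained at
$$
x=(1,0),\qquad y=(0,c),\qquad w=(a/c,\,b),
$$
and every triple with that value lies in the $G$-orbit of this one. By permuting the vectors we see that every value in $\C^3$ is attained. In particular $a,b,c$ are algebraically independent. Evaluating an invariant $f$ on the displayed triple shows that $c^kf=\varphi(a,b,c)$ for some $k\geq0$ and some polynomial $\varphi$. If $k>0$, then $\varphi$ vanishes on the whole plane $c=0$, so we can cancel a factor of $c$. Hence we may take $k=0$.
\end{proof}

\begin{proposition}\label{gr}
There is an isomorphism of graded algebras $\gr A\cong\C[\Lambda]$.
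\end{proposition}

\begin{proof}
First consider a single matrix $M$. The top-degree parts of the multiples of $\det M-1$ are the homogeneous multiples of $\det M$. Hence $\gr\C[G]=\C[M]/(\det M)$. Since $\det M$ is irreducible, this is the coordinate ring of the variety of singular matrices. These are exactly the matrices
\begin{equation}\label{rankone}
x\br{y}{\cdot}=\begin{pmatrix}-x_1y_2&x_1y_1\\-x_2y_2&x_2y_1\end{pmatrix},\qquad x,y\in\C^2 .
\end{equation}
So substituting \eqref{rankone} for $M$ identifies $\gr\C[G]$ with the algebra generated by the $x_iy_j$, that is, with the span of the monomials having equal degrees in $x$ and $y$.

Now take a vector variable $x_h\in\C^2$ for each side $h\in H$. Over a field, $\gr$ commutes with tensor products. Therefore the substitution
\begin{equation}\label{subst}
M_e=x_{e^+}\br{x_{e^-}}{\cdot}
\end{equation}
identifies $\gr B$ with the span $S$ of those monomials in the coordinates of the $x_h$ that have equal degrees in $x_{e^-}$ and $x_{e^+}$ for every $e$. Explicitly, the class in $B_d/B_{d-1}$ of a polynomial of degree at most $d$ goes to its degree $d$ part evaluated at \eqref{subst}. This identification is $K$-equivariant for the action $x_h\mapsto k_{\sigma(h)}x_h$, because $G$ preserves $\br{\cdot}{\cdot}$. Finite-dimensional representations of $K$ are completely reducible, so $F_d/F_{d-1}=(B_d/B_{d-1})^K$. Thus $\gr A=S^K$.

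Each factor of $K$ acts only on the three vectors of its own triangle. For the corner $\theta$ between sides $h$ and $h'$, taken in either fixed order, put $z_\theta=\br{x_h}{x_{h'}}$. By Lemma~\ref{three}, the $K$-invariant polynomials in the $x_h$ form the polynomial ring $\C[z_\theta:\theta\in\Theta]$. The monomial $z^u$ is homogeneous of degree $u(h)$ in $x_h$. Hence $S^K$ is spanned by the $z^u$ with $u(e^-)=u(e^+)$ for all $e$; that is, $S^K=\C[\Lambda]$. The gradings agree, since the matrix entries and the $z_\theta$ are all quadratic in the $x_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
Let $R$ be the Rees algebra of $(F_d)$, and put $\overline\cR_{g,n}=\Proj R$. We have $F_0=\C$, and $A$ is a normal domain. By Proposition~\ref{gr} and Lemma~\ref{reeslemma}, $\overline\cR_{g,n}$ is a normal projective compactification of $\cR_{g,n}$. Its boundary is the irreducible toric variety $\cD_{g,n}=\Proj\C[\Lambda]$, with moment polytope $P$.
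\end{proof}

\subsection{Fixing the peripheral traces (Proof of Theorem~\ref{relthm})}\label{relative}

\begin{lemma}\label{trace}
Let $\gamma$ be a loop which the edges divide into $d\geq1$ segments, each joining two different sides of a triangle. Let $\theta_1,\ldots,\theta_d$ be the corners cut off by these segments. Then the trace along $\gamma$ lies in $F_d$ and has leading term $\pm z_{\theta_1}\cdots z_{\theta_d}$. In particular, $\tau_i$ has leading term $\pm z^{p_i}$.
\end{lemma}

\begin{proof}
Suppose that the $j$-th crossing goes from the side $h_j$ to the side $h_j'$ glued to it. Number the corners so that $\theta_j$ lies between $h'_j$ and $h_{j+1}$, with indices modulo $d$. The holonomy is a product of $d$ factors, each equal to some $M_e$ or to its adjugate. So its trace is given by a homogeneous polynomial of degree $d$.

By \eqref{rankone}, the adjugate of $x\br{y}{\cdot}$ is $-y\br{x}{\cdot}$. Hence \eqref{subst} turns the $j$-th factor into $\pm x_{h'_j}\br{x_{h_j}}{\cdot}$, whichever way the edge is crossed. The trace of the product becomes
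$$
\pm\prod_{j=1}^d\br{x_{h_{j+1}}}{x_{h'_j}}=\pm\prod_{j=1}^d z_{\theta_j}.
$$
Finally, a small loop about the $i$-th puncture cuts off each corner in $\Theta_i$ once, and no other corner.
\end{proof}

Let $J=(z^{p_1},\ldots,z^{p_n})\subset\C[\Lambda]$, and define
$$
\cD^{\rel}_{g,n}=\Proj\big(\C[\Lambda]/J\big)\subset\cD_{g,n}.
$$
By Lemma~\ref{split}, $J$ is spanned by the $z^u$ with $u\in\Lambda\setminus\Lambda^{\rel}$. By \eqref{faces}, it is therefore the intersection of the prime ideals $I_{C_\vartheta}$. Thus $\C[\Lambda]/J$ is reduced, and $\cD^{\rel}_{g,n}$ is the union of the closed strata whose polytopes lie in $P^{\rel}$. In particular it is toric, with moment polytope complex $P^{\rel}$.

\begin{proof}[Proof of Theorem~\ref{relthm}]
\emph{Step 1: a basis of $A$.} For each $u\in\Lambda^{\rel}$, choose $f_u\in F_{|u|}$ with leading term $z^u$; thus $f_0=1$. For $m\in\Z^n_{\geq0}$ write $\tau^m=\prod_i\tau_i^{m_i}$. By Lemma~\ref{trace}, the leading term of $\tau^mf_u$ is $\pm z^{u+\sum m_ip_i}$. By Lemma~\ref{split}, these leading terms form a basis of $\gr A$. Induction on $d$ shows that the products $\tau^mf_u$ with $|u|+\sum m_i|p_i|\leq d$ form a basis of $F_d$. Consequently $O=\C[\tau_1,\ldots,\tau_n]$ is a polynomial ring, and $A$ is a free $O$-module on the $f_u$.

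\smallskip
\emph{Step 2: the total space.} Define a second filtration of $A$ by
\begin{equation}\label{relfil}
F^{\rel}_d=O\cdot F_d=\bigoplus_{u\in\Lambda^{\rel},\ |u|\leq d}O f_u .
\end{equation}
The first expression shows that it is multiplicative and independent of the choice of the $f_u$. Given $u,u'\in\Lambda^{\rel}$, put $d=|u|+|u'|$ and write $u+u'=r+\sum m_ip_i$ as in Lemma~\ref{split}. Comparing leading terms gives
$$
f_uf_{u'}\equiv\pm\,\tau^mf_r \pmod{F_{d-1}},
$$
and the sign is $+$ if $m=0$. If $m\neq0$, then $|r|<d$, so the right side lies in $F^{\rel}_{d-1}$. Thus, modulo $F^{\rel}_{d-1}$, the product $f_uf_{u'}$ is $f_{u+u'}$ when $u+u'\in\Lambda^{\rel}$, and is zero otherwise. This is the multiplication table of $\C[\Lambda]/J$. So the graded algebra of \eqref{relfil} is
\begin{equation}\label{relgr}
\gr^{\rel}A\cong O\otimes_\C\big(\C[\Lambda]/J\big),
\end{equation}
which is reduced and finitely generated.

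Let $R^{\rel}$ be the Rees algebra of \eqref{relfil}, and put $\overline\cR^{\rel}_{g,n}=\Proj R^{\rel}$. By Lemma~\ref{reeslemma}, this is a normal variety which contains $\cR_{g,n}$ as a dense open set and is projective over $\Spec O=\C^n$. The map to $\C^n$ extends $\Pi_{g,n}$. It is flat because $R^{\rel}$ is free over $O$.

\smallskip
\emph{Step 3: the fibers.} Let $\mathfrak n\subset O$ be the maximal ideal of $\mft$. The fiber over $\mft$ is $\Proj R_\mft$, where $R_\mft=R^{\rel}/\mathfrak nR^{\rel}$. By \eqref{relfil}, $F_d^{\rel}$ is a direct summand of the $O$-module $A$. Hence $F^{\rel}_d/\mathfrak nF^{\rel}_d$ injects into $A/\mathfrak nA$, and its image equals that of $F_d$. So $R_\mft$ is the Rees algebra of $A/\mathfrak nA$, filtered by the images of the $F_d$. By \eqref{relgr}, the graded algebra of this filtration is $\C[\Lambda]/J$. Lemma~\ref{reeslemma} now shows that the fiber is reduced, contains $\cR_{g,n,\mft}$ as a dense open set, and has boundary divisor $\cD^{\rel}_{g,n}$.

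The surjection $R\to R_\mft$ therefore embeds the fiber in $\overline\cR_{g,n}$ as the closure of $\cR_{g,n,\mft}$. It sends each $\tau_i$ to a constant, so modulo $s$ it is the quotient map $\C[\Lambda]\to\C[\Lambda]/J$. Hence the boundary is the same subvariety of $\cD_{g,n}$ for every $\mft$.
\end{proof}

\begin{remark}
Lemma~\ref{reeslemma}(2) also applies to $R_\mft$, so every compactified fiber is normal at infinity, in the sense that $R_\mft$ is integrally closed in $R_\mft[s^{-1}]$. Whang proved that each $\cR_{g,n,\mft}$ is normal and irreducible \cite[Theorem~1.1]{W}. It follows that each compactified fiber is a normal variety. We do not use this.
\end{remark}

\subsection{Projection along peripheral vectors (Proof of Theorem~\ref{sphere})}\label{spheresec}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Let $V=W/\operatorname{span}(p_1,\ldots,p_n)$, with quotient map $q\colon W\to V$. The $p_i$ have disjoint nonempty supports, so $\dim V=\#E-n=6g+2n-6$. By Lemma~\ref{split}, $q$ restricts to a homeomorphism $C^{\rel}\to V$, and this commutes with multiplication by positive scalars. The set $P^{\rel}$ is compact and meets each ray of $C^{\rel}$ exactly once. It is therefore homeomorphic to the space of rays of $V$. This space is $S^{6g+2n-7}$, and is empty when $(g,n)=(0,3)$.

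It remains to exhibit the polytope. For $\vartheta$ as in \eqref{faces}, the linear form
$$
\ell_\vartheta(w)=|w|-\sum_i|p_i|\,w_{\theta_i}
$$
vanishes on every $p_i$, so it is defined on $V$. By \eqref{inverse}, $\max_\vartheta\ell_\vartheta(w)=|r(w)|$, which is positive unless $q(w)=0$. Hence
$$
Q=\{y\in V:\ell_\vartheta(y)\leq1\text{ for all }\vartheta\}
$$
is a convex polytope with $0$ in its interior, and $\partial Q=q(P^{\rel})$. A point $u\in P^{\rel}$ satisfies $\ell_\vartheta(u)=1$ exactly when $u\in C_\vartheta$. So the linear map $q$ sends the face $P\cap C_\vartheta$ of $P$ bijectively onto the face $Q\cap\{\ell_\vartheta=1\}$ of $Q$. These faces cover $P^{\rel}$ and $\partial Q$ respectively, so $q\colon P^{\rel}\to\partial Q$ is an isomorphism of polytope complexes.
\end{proof}

\subsection{Comparison with the filtration by intersection number}\label{compare}

The proofs are now complete. We check that they concern the same spaces as \cite{FF}. For a multi-curve $\mathfrak m$, let $\tr_{\mathfrak m}\in A$ be the product of the traces along its components. The $d$-th term $F'_d$ of the filtration in \cite{FF} is spanned by the $\tr_{\mathfrak m}$ for which $\mathfrak m$ can be isotoped to cross the edges at most $d$ times. Each crossing contributes one matrix, so $F'_d\subset F_d$.

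Conversely, given $u\in\Lambda$, draw $u_\theta$ parallel arcs across each corner $\theta$. Since $u(e^-)=u(e^+)$, the arcs join into disjoint simple loops with $|u|$ crossings in total. By Lemma~\ref{trace}, none of these loops is contractible, and the product of their traces has leading term $\pm z^u$. By Proposition~\ref{gr}, these products for $|u|\leq d$ span $F_d$. Thus $F'_d=F_d$.

The relative filtration of \cite{FF} disregards peripheral components when counting crossings, so its $d$-th term is $O\cdot F'_d=F_d^{\rel}$. Finally, $u\mapsto(u(e^+))_e$ identifies $\Lambda$ with the monoid of admissible colorings in \cite{FF}, and identifies $P$ and $P^{\rel}$ with the objects denoted there by $P_\Delta$ and $P^{\rel}_\Delta$.

\subsection{Example of the once-punctured torus}

For $(g,n)=(1,1)$ there are two triangles, each adjacent to all three edges. The equations of $W$ say that the two corners opposite a given edge have equal coordinates. So $\Lambda\cong\Z_{\geq0}^3$, with three generators of degree $2$, and $p_1=(1,1,1)$. Hence $\cD_{1,1}$ is a projective plane, $\cD_{1,1}^{\rel}$ is its coordinate triangle, and $Q$ is a triangle. This agrees with the classical description of $\cR_{1,1,t}$ as the cubic surface
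$$
x^2+y^2+z^2-xyz-2=t,
$$
whose closure in projective space meets the plane at infinity in $xyz=0$ for every $t$.

\end{document}
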